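# A short proof of the log-Lipschitz Frobenius theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that a log-Lipschitz subbundle which is involutive in the sense of distributions is integrable, with sharp Hölder estimates. We give a short proof of the full theorem. The integrability comes from one Duhamel identity and one application of Gronwall's inequality, with a smoothing scale that evolves along the flow. The same proof works for Osgood subbundles, which answers two questions of Yao.

## 1. Statement and context

We prove the first main theorem of Yao's thesis [Y1], which contains the main theorems of [Y2]. The proof occupies Sections 2–4. Section 5 adapts it to the singular version [Y1, Theorem 2]. The complex and quantitative theorems of the thesis are not treated here.

### Definitions

For $f$ defined on a ball or on $\mathbb R^n$, put
$$\omega_f(\rho)=\sup\{|f(q)-f(q')|:|q-q'|\le\rho\}.$$
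We call $f$

- *log-Lipschitz* if $\omega_f(\rho)=O(\rho\log\frac1\rho)$ as $\rho\to0$;
- *little log-Lipschitz* if $\omega_f(\rho)=o(\rho\log\frac1\rho)$;
- *Osgood* if $\int_0^1d\rho/\omega_f(\rho)=\infty$.

Log-Lipschitz functions are Osgood and locally $C^\alpha$ for every $\alpha<1$. Subadditivity gives $\omega_f(\lambda\rho)\le(1+\lambda)\omega_f(\rho)$. In particular $\omega_f(\rho)\ge c\rho$ for small $\rho$, unless $f$ is constant. Hence the three classes are preserved by smooth cutoffs and, locally, by composition with smooth maps.

We write $\mathscr C^\kappa$ for the Hölder–Zygmund classes and $\mathscr C^{\rm Lip}$ for the Lipschitz class. Thus $\mathscr C^1$ is defined by $|f(q+\xi)+f(q-\xi)-2f(q)|\le C|\xi|$. A subbundle has a given regularity if it has local frames with that regularity, viewed as matrix-valued functions in charts.

For $f,g\in C^\alpha$ with $\frac12<\alpha<1$, the distribution $f\,\partial g$ is the limit of $f_\delta\,\partial g_\delta$, where the subscript denotes mollification with a compactly supported kernel. The limit exists because, with a dot for $\partial_\delta$,
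$$\partial_\delta(f_\delta\,\partial g_\delta)=\dot f_\delta\,\partial g_\delta-\dot g_\delta\,\partial f_\delta+\partial(f_\delta\dot g_\delta)$$
is $O(\delta^{2\alpha-2})$ against each test function. It agrees with the product used in [Y1], since that product is continuous in Hölder norms. This defines $[X,Y]=DY\,X-DX\,Y$.

A subbundle $\mathcal V$ is *involutive* if $\langle\theta,[X,Y]\rangle=0$ as a distribution for all sections $X,Y$ of $\mathcal V$ and $\theta$ of its annihilator that are Hölder of exponent greater than $\frac12$. We use this only when, in each term $\theta_k[X,Y]^k$, either $\theta_k$ is constant or $[X,Y]^k=0$.

**Theorem A** ([Y1, Theorem 1]). *Let $M$ be an $n$-dimensional $C^{1,1}$ manifold, let $\mathcal V\subset TM$ be an involutive log-Lipschitz subbundle of rank $r$, and let $p\in M$. There are a neighbourhood $\Omega\subset\mathbb R^r_t\times\mathbb R^{n-r}_s$ of $0$ and a map $\Phi:\Omega\to M$ with the following properties.*

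**(1)** *$\Phi(0)=p$.*

**(2)** *$\Phi$ is a topological embedding, and $\partial_{t^1}\Phi,\dots,\partial_{t^r}\Phi$ exist and are continuous.*

**(3)** *At each $(t,s)\in\Omega$ these derivatives form a basis of $\mathcal V_{\Phi(t,s)}$.*

**(4)** *For every $\varepsilon>0$ there is a neighbourhood $\Omega_\varepsilon\subset\Omega$ of $0$ such that $\Phi$ and $\partial_t\Phi$ are $C^{1-\varepsilon}$ on $\Omega_\varepsilon$, and $\Phi^{-1}$ is $C^{1-\varepsilon}$ on $\Phi(\Omega_\varepsilon)$.*

**(4′)** *If $\mathcal V$ is little log-Lipschitz, one can take $\Omega_\varepsilon=\Omega$ for every $\varepsilon$.*

**(4″)** *If $M$ is smooth and $\mathcal V$ is $\mathscr C^\kappa$ with $\kappa\in\{{\rm Lip}\}\cup(1,\infty]$, then $\Phi$ and $\partial_t\Phi$ are $\mathscr C^\kappa$ on $\Omega$, and $\Phi^{-1}$ is $\mathscr C^\kappa$ on $\Phi(\Omega)$.*

### Previous work

The Lipschitz case is due to Simić [S]; see also Rampazzo [R] and Hill–Taylor [HT]. Montanari–Morbidelli [MM] treated singular Lipschitz families. Luzzatto–Türeli–War [LTW] proved integrability of continuous bundles that admit smooth approximations whose failure of involutivity beats a Gronwall exponential. Bianchini–Talamini [BT] recently proved almost-everywhere commutation of flows for bounded $W^{1,2}_{\rm loc}$ fields with bounded divergence and zero bracket. That result does not cover log-Lipschitz fields, which need not be weakly differentiable.

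The only proof of Theorem A that I know is Yao's. Its core has two parts.

- A paraproduct theorem shows that Littlewood–Paley truncations of commuting fields have small brackets [Y1, §2.1.4].
- Convergence estimates for the truncated flows are combined with the Rampazzo–Sussmann integral formula for a commutator of four flows. Times are taken small enough to beat the exponential [Y1, §2.3.2].

### What is new

We replace the first part by the identity (2.2) and the second by the linear equation (3.2). We also let the smoothing scale solve an ODE, chosen so that the Gronwall exponential becomes a ratio of scales. No paraproducts, convergence rates for flows, or smallness of time are needed. The result is more general than Theorem A requires.

**Theorem B.** *Let $X,Y$ be $C^\alpha$ vector fields on $\mathbb R^n$, with $\frac12<\alpha<1$, each constant outside a compact set. Suppose that $X$ is Osgood and that $[X,Y]=0$ on an open set $U$. Let $\sigma:I\to\mathbb R^n$ be an integral curve of $Y$ with $e^{\tau X}\sigma(I)\subset U$ for $0\le\tau\le T$. Then $e^{TX}\circ\sigma$ is an integral curve of $Y$.*

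If $Y$ is also Osgood, uniqueness then shows that the two flows commute locally. Section 4.1 likewise proves (1)–(3) for every involutive subbundle that is Osgood and $C^\alpha$ for some $\alpha>\frac12$. Both statements are posed as problems in [Y1, §3.3]. The Hölder condition is the one under which [Y1] defines brackets and involutivity.

Smoothing followed by Gronwall's inequality is the common framework of the earlier proofs. Estimating a commutator by Duhamel's formula is an idea of Isett–Oh [IO], who used it to recover the Constantin–E–Titi estimate [CET]. Variable smoothing scales also occur in transport theory, for example in [H].

From ODE theory we use Gronwall's inequality, differentiable dependence on initial data for $C^1$ fields, and Osgood's theorem: a bounded Osgood field has unique trajectories and a continuous global flow [BCD, Chapter 3].

## 2. Smoothing the bracket

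Let $P_h=e^{h\Delta}$ be the heat semigroup. Write $f^h=P_hf$ for $0<h\le1$, and let $\|\cdot\|$ denote the supremum norm. We have $f^h(q)=\int G(z)f(q-\sqrt h\,z)\,dz$ for a fixed Gaussian $G$. Differentiating the kernel and subtracting $f(q)$ under the integral gives
$$\|f^h-f\|\le C\,\omega_f(\sqrt h),\qquad \|D^kf^h\|\le C_k\,h^{-k/2}\,\omega_f(\sqrt h)\quad(k\ge1).\tag{2.1}$$

**Lemma 1.** *Let $X,Y,U$ be as in Theorem B, and put $\beta=\alpha-\frac12>0$. On each compact set $K\subset U$ we have $|[X^h,Y^h]|\le Ch^\beta$.*

*Proof.* For smooth fields that are constant outside a compact set, Leibniz's rule gives
$$\frac{d}{dv}P_{h-v}[X^v,Y^v]=P_{h-v}(\partial_v-\Delta)[X^v,Y^v]=-2P_{h-v}\sum_k[\partial_kX^v,\partial_kY^v].\tag{2.2}$$
Each term of the last bracket is a first derivative times a second derivative. By (2.1) it is $O(v^{\alpha-3/2})$, with a constant depending only on $n$ and the $C^\alpha$ seminorms. Integrating over $0<v<h$ gives
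$$\big\|[X^h,Y^h]-P_h[X,Y]\big\|\le Ch^\beta.\tag{2.3}$$

Apply this to the mollifications $X_\delta,Y_\delta$ of the given fields. The brackets $[X_\delta,Y_\delta]$ converge to $[X,Y]$ as distributions, with supports in a fixed compact set. So (2.3) holds for $X,Y$ as well.

Finally, $[X,Y]$ has compact support disjoint from $K$, and therefore has finite order. At a fixed positive distance from the origin, each derivative of the heat kernel is $O(e^{-c/h})$. Thus $P_h[X,Y]=O(e^{-c/h})$ on $K$. ∎

## 3. Proof of Theorem B

We may assume that $I$ is compact. Put $L(h)=C_1\omega_X(\sqrt h)/\sqrt h$, so that
$$\|DX^h\|\le L(h)\le Ch^{(\alpha-1)/2}.$$

**The scale.** For small $h_0>0$, let $h=h(\tau)$ solve
$$\beta h'=h\,L(h),\qquad h(0)=h_0.$$
If $X$ is constant this means $h\equiv h_0$. Otherwise, Osgood's condition says exactly that $\int_0^1 dv/(vL(v))=\infty$. In either case $h\to0$ uniformly on $[0,T]$ as $h_0\to0$. By construction,
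$$\exp\int_\tau^T L(h(\tau'))\,d\tau'=\Big(\frac{h(T)}{h(\tau)}\Big)^{\beta}.\tag{3.1}$$
All constants below are independent of $h_0$.

**The approximate flow.** Define $\gamma(\tau,u)$ by
$$\partial_\tau\gamma=X^{h(\tau)}(\gamma),\qquad\gamma(0,u)=\sigma(u).$$
The curves $\gamma(\cdot,u)$ are uniformly Lipschitz. As $h_0\to0$ and $u\to u_*$, every subsequential limit is an integral curve of $X$ starting at $\sigma(u_*)$. By Arzelà–Ascoli and uniqueness,
$$\gamma(\tau,u)\to e^{\tau X}\sigma(u)\quad\text{uniformly on }[0,T]\times I.$$
In particular, for small $h_0$ the map $\gamma$ takes values in a fixed compact subset of $U$.

**The defect.** Put $w=\partial_u\gamma-Y^{h(\tau)}(\gamma)$. Since $\partial_\tau\partial_u\gamma=DX^h\,\partial_u\gamma$ and $\partial_hY^h=\Delta Y^h$, we have
$$\partial_\tau w=DX^h\,w-[X^h,Y^h]-h'\,\Delta Y^h,\tag{3.2}$$
with all fields evaluated at $\gamma$.

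The bracket is $O(h^\beta)$ by Lemma 1. By (2.1), the last term satisfies
$$|h'\,\Delta Y^h|\le C\,h^{(\alpha+1)/2}\,h^{\alpha/2-1}=Ch^\beta.$$
Also $|w(0,u)|\le\|Y-Y^{h_0}\|\le Ch_0^{\alpha/2}\le Ch_0^\beta$. Gronwall's inequality and (3.1) now give
$$|w(T,u)|\le C\Big(\frac{h(T)}{h_0}\Big)^\beta h_0^\beta+C\int_0^T\Big(\frac{h(T)}{h(\tau)}\Big)^\beta h(\tau)^\beta\,d\tau=C(1+T)\,h(T)^\beta.$$

The right side tends to $0$ with $h_0$. Hence, uniformly on $I$,
$$\gamma(T,\cdot)\to e^{TX}\sigma\qquad\text{and}\qquad\partial_u\gamma(T,\cdot)\to Y(e^{TX}\sigma).$$
So $e^{TX}\sigma$ is an integral curve of $Y$. ∎

## 4. Proof of Theorem A

### 4.1 The parametrization

This is the classical construction. Here we use only that $\mathcal V$ is involutive, Osgood, and $C^\alpha$ for some $\alpha>\frac12$.

Choose coordinates $(x,y)\in\mathbb R^r\times\mathbb R^{n-r}$, smooth if $M$ is smooth, with $p=0$ and $\mathcal V_0=\mathbb R^r\times\{0\}$. If the columns of $\binom AB$ form a frame of $\mathcal V$ near $0$, then so do
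$$X_j=\partial_{x^j}+\sum_k a_j^k\,\partial_{y^k},\qquad a=BA^{-1},\qquad 1\le j\le r.$$
The matrix $a$ does not depend on the frame, so it has the regularity assumed of $\mathcal V$. Multiply $a$ by a smooth cutoff equal to $1$ on a ball $U$ about $0$. The $X_j$ are now defined on $\mathbb R^n$ and constant outside a compact set.

The $x$-components of $[X_i,X_j]$ vanish. Involutivity with $\theta=dy^k-\sum_ja^k_j\,dx^j$ says that the $y^k$-component vanishes on $U$. Thus $[X_i,X_j]=0$ on $U$.

Define
$$\Phi(t,s)=e^{t^1X_1}\cdots e^{t^rX_r}(0,s).\tag{4.1}$$
The flow $e^{\tau X_j}$ adds $\tau$ to $x^j$ and fixes the other $x$-coordinates. So $\Phi$ is a homeomorphism of $\mathbb R^n$ fixing $0$, with inverse
$$\Phi^{-1}(x,y)=\big(x,\ \pi\,e^{-x^rX_r}\cdots e^{-x^1X_1}(x,y)\big),\qquad\pi(x,y)=y.\tag{4.2}$$
Choose a cube $\Omega=(-\delta_0,\delta_0)^n$ with $\Phi(\overline\Omega)\subset U$.

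For $(t,s)\in\Omega$, the curve $u\mapsto\Phi(0,\dots,0,u,t^{j+1},\dots,t^r,s)$, $|u|<\delta_0$, is an integral curve of $X_j$. Apply $e^{t^{j-1}X_{j-1}},\dots,e^{t^1X_1}$ to it in turn. All intermediate curves lie in $\Phi(\Omega)\subset U$. By Theorem B with $X=\pm X_i$ and $Y=X_j$, each is again an integral curve of $X_j$. Hence
$$\partial_{t^j}\Phi=X_j\circ\Phi\quad\text{on }\Omega.\tag{4.3}$$
This proves (1)–(3).

### 4.2 Regularity

The remaining assertions follow from standard properties of the flow of a single field. We include the proofs.

On balls, $\mathscr C^\mu$ is an algebra for $\mu>0$. We also have the following composition rule, with norm bounds:
$$f\in\mathscr C^\mu,\quad g\in\mathscr C^\nu,\quad\nu\ge\mu,\quad\nu>1\quad\Longrightarrow\quad f\circ g\in\mathscr C^\mu.\tag{4.4}$$
For $\mu<1$ this is clear. For $\mu=1$ we may take $\nu<2$. The midpoint $m$ of $g(q\pm\xi)$ then satisfies $|m-g(q)|\le C|\xi|^\nu$. Since $f\in C^{1/\nu}$, replacing $f(g(q))$ by $f(m)$ in the second difference costs $O(|\xi|)$, and the resulting second difference of $f$ is $O(|\xi|)$. For $\mu>1$, use the chain rule and induction.

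**Lemma 2.** *Let $X$ be a vector field on $\mathbb R^n$, constant outside a compact set, and write $E(\tau,q)=e^{\tau X}q$.*

*(a) If $\lambda>0$ and $\omega_X(\rho)\le\lambda\rho\log\frac1\rho$ for small $\rho$, then $E$ is Hölder of exponent $e^{-\lambda\delta}$ on bounded subsets of $[-\delta,\delta]\times\mathbb R^n$.*

*(b) If $X\in\mathscr C^\kappa$ with $\kappa\in\{{\rm Lip}\}\cup(1,\infty]$, then $E$ is $\mathscr C^\kappa$ on every ball.*

*Proof.* (a) The map $E$ is Lipschitz in $\tau$. The distance $d(\tau)>0$ between two trajectories starting in a fixed bounded set is bounded for $|\tau|\le\delta$. So, for a large constant $N$,
$$d<N\qquad\text{and}\qquad|d'|\le\omega_X(d)\le\lambda d\log(N/d).$$
Then $b=\log(N/d)$ satisfies $|b'|\le\lambda b$, so $b(\tau)\ge e^{-\lambda\delta}b(0)$. Equivalently,
$$d(\tau)\le N\,(d(0)/N)^{\exp(-\lambda\delta)}.$$

(b) The Lipschitz case follows from Gronwall's inequality, and it suffices to treat finite $\kappa>1$. The field $W(\tau,q)=(0,\tau X(q))$ has the $C^1$ flow $\phi_u(\tau,q)=(\tau,e^{u\tau X}q)$. Work on a fixed ball, uniformly in $0\le u\le1$. We have
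$$\partial_uD\phi_u=A_u\,D\phi_u,\qquad A_u=DW\circ\phi_u.$$

Suppose $A_u$ is bounded in the algebra $\mathscr C^\mu$. The $k$-th term of the Picard series for $D\phi_u$ then has $\mathscr C^\mu$ norm at most $C^k/k!$. So $\phi_u$ is bounded in $\mathscr C^{\mu+1}$. By (4.4), $A_u$ is then bounded in $\mathscr C^{\min(\mu+1,\kappa-1)}$.

We can start with $\mu=\min(\frac12,\kappa-1)$, because $\phi_u$ is Lipschitz. Finitely many steps reach $\mu=\kappa-1$, and hence $\phi_1\in\mathscr C^\kappa$. ∎

Now choose $\lambda$ so that part (a) applies to all the $X_j$. By (4.1) and (4.2), $\Phi$ is Hölder of exponent $e^{-r\lambda\delta}$ on $\Omega\cap\{\max_j|t^j|<\delta\}$, and so is $\Phi^{-1}$ on the image of that set. By (4.3), $\partial_t\Phi$ is Hölder of every smaller exponent. It therefore suffices to arrange
$$e^{-r\lambda\delta}>1-\varepsilon.$$
Taking $\delta$ small proves (4). In the little log-Lipschitz case we can instead keep $\delta=\delta_0$ and take $\lambda$ small, which proves (4′). Finally, (4″) follows from Lemma 2(b) and (4.1)–(4.4). This completes the proof of Theorem A. ∎

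## 5. The singular theorem

The same argument handles fields whose span has varying dimension. Let $S_l$ be the Littlewood–Paley cutoff to frequencies $\lesssim2^l$. Following [Y1], a distribution belongs to $\mathscr C^{{\rm LogL}-1}_{\rm loc}$ if, locally in charts, it agrees with a tempered distribution $c$ satisfying $\|S_lc\|\le Cl$ for $l\ge1$. Its product with a Hölder function is again the limit of the products of mollifications.

**Theorem C** ([Y1, Theorem 2]). *Let $X_1,\dots,X_m$ be locally log-Lipschitz vector fields on a $C^{1,1}$ manifold $M$. Suppose $[X_i,X_j]=\sum_kc_{ij}^kX_k$ with $c_{ij}^k\in\mathscr C^{{\rm LogL}-1}_{\rm loc}$. Then every point $p$ lies in an embedded $C^1$ submanifold $\mathfrak S$ whose tangent spaces are spanned by the $X_i$. The points at finite Carnot–Carathéodory distance from $p$ form an immersed submanifold containing $\mathfrak S$ as an open subset.*

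*Proof.* Work near $p=0\in\mathbb R^n$, and cut off the $X_i$ away from $0$. Take $\alpha=\frac34$ and $\beta=\frac14$, and write $\ell=\log(e/h)$.

**Smoothing.** Let $c$ be one of the $c_{ij}^k$. If $g$ has frequencies of size $2^l$, then $\|P_hg\|\le Ce^{-\eta h4^l}\|g\|$ for a fixed $\eta>0$ [BCD, Lemma 2.4]. Write
$$c=S_Jc+\sum_{l>J}(S_l-S_{l-1})c,\qquad 4^J\approx1/h.$$
Summing gives $\|c^h\|\le C\ell$, and hence $\|Dc^h\|=\|DP_{h/2}c^{h/2}\|\le C\ell/\sqrt h$.

The computation (2.2), with the product in place of the bracket and again applied first to mollifications, gives
$$\|c^hX_k^h-P_h(cX_k)\|\le C\int_0^h\|Dc^v\|\,\|DX_k^v\|\,dv\le Ch^\beta.$$
Together with (2.3) and the last step of Lemma 1, this yields, near $0$,
$$[X_i^h,X_j^h]=\sum_k(c_{ij}^k)^hX_k^h+O(h^\beta).\tag{5.1}$$

**Elimination.** Let $\mathbf X$ be the $n\times m$ matrix with columns $X_i$, and let $r$ be its rank at $0$. After renumbering fields and coordinates, its first $r$ rows are $(A\ B)$ with $A(0)$ invertible. Put
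$$Q(\mathbf X)=\begin{pmatrix}A&B\\0&I\end{pmatrix}^{-1},\qquad\mathbf Y=\mathbf X\,Q(\mathbf X),\qquad\mathbf Y_h=\mathbf X^h\,Q(\mathbf X^h).$$
Both $\mathbf Y$ and $\mathbf Y_h$ have first $r$ rows $(I\ 0)$. Denote their columns by $Y_j$ and $Y_{j,h}$. Since the rank at $0$ is $r$, the set $\Sigma=\{Y_{r+1}=\dots=Y_m=0\}$ contains $0$. Near $0$ and for small $h$, (2.1) gives
$$|Y_{j,h}-Y_j|\le Ch^\beta,\qquad|DY_{j,h}|\le C\ell,\qquad|\partial_hY_{j,h}|\le C\ell/\sqrt h.$$

By (5.1) and Leibniz's rule, $[Y_{i,h},Y_{j,h}]=\sum_kb^kY_{k,h}+O(h^\beta)$ with $|b^k|\le C\ell$. The first $r$ components of this bracket vanish, so $b^k=O(h^\beta)$ for $k\le r$. Therefore
$$|[Y_{i,h},Y_{j,h}]|\le C\ell\sum_{k>r}|Y_{k,h}|+Ch^\beta.\tag{5.2}$$

**Transport.** Fix $i,j\le r$. Repeat Section 3 near $0$, for short times, with $Y_{i,h},Y_{j,h}$ in place of $X^h,Y^h$ and with $L(h)=\Lambda\ell$ for a large constant $\Lambda$. Start $\gamma$ in $\Sigma$, and also track $z_k=Y_{k,h}(\gamma)$ for $k>r$. The equations are
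$$\begin{aligned}
\partial_\tau z_k&=DY_{i,h}\,z_k+[Y_{i,h},Y_{k,h}]+h'\,\partial_hY_{k,h},\\
\partial_\tau w&=DY_{i,h}\,w-[Y_{i,h},Y_{j,h}]-h'\,\partial_hY_{j,h}.
\end{aligned}$$
By (5.2), for $\Lambda$ large, both $V=z$ and $V=(z,w)$ satisfy
$$|\partial_\tau V|\le L(h)|V|+Ch^\beta,\qquad|V(0)|\le Ch_0^\beta.$$
As before, $V\to0$ as $h_0\to0$. Negative times are treated by replacing $Y_i$ with $-Y_i$.

So the flow of $Y_i$ preserves $\Sigma$, and it maps integral curves of $Y_j$ in $\Sigma$ to integral curves of $Y_j$. As in Section 4.1, the map
$$\Psi(t)=e^{t^1Y_1}\cdots e^{t^rY_r}(0)$$
takes values in $\Sigma$ and satisfies $\partial_j\Psi=Y_j\circ\Psi$ on a small cube. Its first $r$ components are $t$, so its image $\mathfrak S$ is a $C^1$ graph. On $\Sigma$ the fields $Y_1,\dots,Y_r$ have the same span as $X_1,\dots,X_m$. Thus $\mathfrak S$ is an integral manifold.

**Gluing.** Call a Lipschitz curve *subunit* if $\gamma'=\sum u_iX_i(\gamma)$ with $u$ measurable and $|u|\le1$. Let $q$ lie in an integral manifold $\mathfrak S$. Every subunit curve from $q$ stays in $\mathfrak S$ for a time independent of $u$. Indeed, its equation can be solved in $\mathfrak S$ by Carathéodory's existence theorem, and the solution is unique in $M$ by Osgood's theorem. Conversely, since the $X_i$ span $T\mathfrak S$, subunit curves of any given small duration reach a neighbourhood of $q$ in $\mathfrak S$.

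Hence any two integral manifolds meet in a set that is open in both. The connected ones therefore give a $C^1$ atlas on the set of points at finite Carnot–Carathéodory distance from $p$, and this atlas induces the topology of that distance. The set is connected and metrizable in this topology, so it is an immersed submanifold of dimension $r$ in which $\mathfrak S$ is open. ∎
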